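\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\hQ}{{\widehat{\mathbb Q}}}
\newcommand{\hE}{{\widehat{\mathbb E}}}
\newcommand{\cE}{{\mathcal E}}

\title{A short proof of the two speed regimes for biased random walk
on planar percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Gantert and Peres, and independently Sznitman, proved that biased
random walk on the supercritical percolation cluster of $\Z^2$ has positive
speed under a weak bias and speed zero under a strong one. We give a short
proof that treats all $p>1/2$ at once. Its main estimate comes from three
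rectangle crossings and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Barma and Dhar \cite{BD} proposed the following description of a particle
driven through a disordered medium. Fix $p\in(\frac12,1)$ and $\beta>1$.
Each edge of $\Z^2$ is open with probability $p$, independently of the
others. Let $\omega$ be the resulting configuration, $P_p$ its law, and $I$
the set of vertices whose open cluster is infinite. The walk
$Z_n=(X_n,Y_n)$ moves along one of the open edges at its position, chosen
with relative weight $\beta$ for the edge to the right and $1$ for each of
the others. At an isolated vertex it stays put.

Denote by $P^z_\omega$ the law of the walk in $\omega$ started at $z$, and
by $\PP$ the joint law of $\omega$ and the walk started at the origin. Put
$\PP^*=\PP(\,\cdot\mid 0\in I)$. We give a new proof of the main theorem of
Berger, Gantert and Peres \cite{BGP}.

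\begin{thm}\label{main}
Let $p\in(\frac12,1)$. There are constants $1<\beta_\ell\le\beta_u<\infty$,
depending on $p$, such that $\PP^*$--almost surely
\[
\lim_{n\to\infty}\frac{X_n}{n}>0\quad\text{when }1<\beta<\beta_\ell,
\qquad\quad
\lim_{n\to\infty}\frac{X_n}{n}=0\quad\text{when }\beta>\beta_u .
\]
\end{thm}

In \cite{BGP} positive speed is first proved for $p$ near $1$. That proof
splits the cluster into good points and traps by a comparison with oriented
percolation, and uses effective conductances and the Carne--Varopoulos
bound. A renormalization then extends it to all $p>\frac12$. Sznitman
\cite{Sz} proved the theorem independently, by spectral methods, in every
dimension and for every direction of the bias. Fribergh and Hammond
\cite{FH} later showed that a single critical bias separates the two
regimes; see \cite{BF} for a survey. We do not reprove these extensions,
and we do not optimize $\beta_\ell$ and $\beta_u$.

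From percolation theory we take only the following textbook result; see
Kesten \cite{Ke}, or \cite[Theorems 5.4 and 11.11]{Gr}. A dual edge is
called closed if it crosses a closed edge.

\begin{fact}\label{decay}
For $p>\frac12$ there is $\alpha=\alpha(p)>0$ such that, for all $r\ge1$, a
given dual vertex is joined by a closed dual path to some vertex at
$\ell^1$--distance $r$ with probability at most $e^{-\alpha r}$.
\end{fact}

The harder half of Theorem \ref{main} is this statement.

\begin{prop}\label{positive}
If $1<\beta<\beta_\ell:=e^{\alpha/12}$, then $X_n/n$ converges
$\PP^*$--a.s.\ to a positive constant.
\end{prop}

Here is the idea. With high probability, every vertex of $I\cap[-n,n]^2$
has a short open path to a vertex lying $r\asymp\log n$ units further
right, where the reversible measure is about $\beta^r$ times larger. This
alone gives a spectral gap of order $r^{-4}\beta^{-r}$ on the whole of
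$I\cap[-n,n]^2$. The walk cannot leave this set by time $n$, and it follows
at once that $X_n>\sqrt n$ with high probability if $\beta$ is near $1$.
That bound suffices to make the regeneration times integrable.

Several ingredients are borrowed. Regenerations are used as in
\cite{LPP,SZ,BGP}. Lemma \ref{back} and the plan of Section
\ref{sec:positive} are adapted from \cite[Sections 5 and 7]{BGP}, and dead
ends are the cause of zero speed already in \cite{BD,BGP,Sz}. Spectral gaps
were applied to biased walks by Shen \cite{Sh} and Sznitman \cite{Sz}, whose
work is the closest to ours, and bounding a gap by means of paths is
classical \cite{DS}.

The simplification comes from Claim \ref{gap}. In the usual form of the
path argument (see \cite[Section 5.3]{Fr}, which follows \cite{Sz,FH}), the
paths run to the boundary of a box. This costs a power of the side length,
so the box must be small compared with the time, and further work is needed
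to find the side through which the walk exits. We stop each path at
distance $r$ and absorb the term left at its endpoint. No exit estimates
are then needed, and none of the tools of \cite{BGP} listed after Theorem
\ref{main} is used.

Section \ref{sec:criterion} reduces Proposition \ref{positive} to a
statement about the first regeneration. Sections
\ref{sec:blocked}--\ref{sec:apriori} supply the estimates, and Section
\ref{sec:positive} combines them. Section \ref{sec:zero} treats strong
bias. Constants in $O(\cdot)$ may depend on $p$ and $\beta$.

\section{A criterion for positive speed}\label{sec:criterion}

A time $t\ge1$ is a {\bf regeneration epoch} if $X_s<X_t<X_u$ whenever
$s<t<u$. Let $R_i$ be the $i$--th such time, with $R_i=\infty$ if there are
fewer than $i$. Set
\[
T_k=\inf\{n:X_n=k\},\qquad D=\inf\{n\ge1:X_n\le0\},\qquad
\theta_tZ=(Z_{t+n}-Z_t)_{n\ge0}.
\]
For $k\ge1$, the edge to the left of $Z_{T_k}$ is open, since the walk has
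just crossed it. So let $e_0$ be the edge between $(-1,0)$ and the origin,
and put
\[
\QQ=\PP(\,\cdot\mid e_0\text{ is open}),\qquad \rho=\QQ(D=\infty).
\]
For a measurable set $G$ of paths we abbreviate $\QQ(Z\in G)$ to $\QQ(G)$.

\begin{lemma}\label{restart}
Let $k\ge1$, and let $G$ depend only on the path up to time $D$. Then
\[
\PP(\theta_{T_k}Z\in G\mid Z_0,\dots,Z_{T_k})=\QQ(G)
\qquad\text{on }\{T_k<\infty\}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=(z_0,\dots,z_t)$ be a possible value of $(Z_0,\dots,Z_{T_k})$,
and let $e$ be its last edge. By the Markov property,
\[
P^0_\omega\big((Z_0,\dots,Z_t)=\gamma,\ \theta_tZ\in G\big)
=P^0_\omega\big((Z_0,\dots,Z_t)=\gamma\big)\,P^{z_t}_\omega(\theta_0Z\in G).
\]
The first factor depends only on edges with an endpoint in $\{x<k\}$, and
it vanishes unless $e$ is open. The second involves only steps taken from
$z_t$ or from $\{x>k\}$. It therefore depends only on $e$ and on edges with
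both endpoints in $\{x\ge k\}$. Given that $e$ is open, the two factors are
independent and the second has mean $\QQ(G)$. Now average over $\omega$.
\end{proof}

The following consequence will serve in both regimes.

\begin{lemma}\label{trials}
Let $m,N\ge1$, and let $G$ depend only on the path up to time
$\min(D,T_m)$. Then
\[
\PP\big(T_{(N+1)m}<\infty,\ \theta_{T_{jm}}Z\notin G
\text{ for }j=1,\dots,N\big)\le(1-\QQ(G))^N .
\]
\end{lemma}

\begin{proof}
The event $\{T_{(j+1)m}<\infty,\ \theta_{T_{jm}}Z\notin G\}$ is determined
by the walk up to time $T_{(j+1)m}$. By Lemma \ref{restart}, its
probability given the walk up to time $T_{jm}$ is at most $1-\QQ(G)$.
Condition successively.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that $\rho>0$ and $\sum_n\PP(0\in I,\,R_1>n)<\infty$. Then $X_n/n$
converges $\PP^*$--a.s.\ to a positive constant.
\end{lemma}

\begin{proof}
Let $\hQ=\QQ(\,\cdot\mid D=\infty)$, with expectation $\hE$. On a finite
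cluster the walk returns to its starting point a.s., so
\[
\hQ(R_1>n)\le(p\rho)^{-1}\,\PP(0\in I,\,R_1>n).
\]
Hence $1\le\hE X_{R_1}\le\hE R_1<\infty$.

Let $\gamma=(z_0,\dots,z_t)$ be as in the proof of Lemma \ref{restart}, and
suppose the walk begins with $\gamma$. Then $t$ is a regeneration epoch
exactly when $D(\theta_tZ)=\infty$, and in that case the earlier
regeneration epochs can be read off from $\gamma$. So for each $i\ge1$, the
event $\{(Z_0,\dots,Z_t)=\gamma,\ R_i=t\}$ is either empty or equal to
$\{(Z_0,\dots,Z_t)=\gamma,\ D(\theta_tZ)=\infty\}$. Apply Lemma
\ref{restart} to $G\cap\{D=\infty\}$, with $G$ arbitrary. It shows that,
given $R_i<\infty$ and the walk up to time $R_i$, the path $\theta_{R_i}Z$
is distributed as $Z$ under $\hQ$.

The pair $(R_{i+1}-R_i,\,X_{R_{i+1}}-X_{R_i})$ is the value of
$(R_1,X_{R_1})$ for the path $\theta_{R_i}Z$, and the earlier pairs are
functions of the walk up to time $R_i$. Given $R_1<\infty$, these pairs are
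therefore i.i.d. By the strong law, $R_i/i\to\hE R_1$ and
$X_{R_i}/i\to\hE X_{R_1}$. Since $X_{R_i}\le X_n\le X_{R_{i+1}}$ for
$R_i\le n\le R_{i+1}$, we obtain
\[
\lim_{n\to\infty}\frac{X_n}{n}=\frac{\hE X_{R_1}}{\hE R_1}>0
\qquad\PP\text{--a.s.\ on }\{R_1<\infty\}.
\]
By hypothesis, $R_1<\infty$ a.s.\ on $\{0\in I\}$.
\end{proof}

\section{An exponential bound for blocked vertices}\label{sec:blocked}

For an integer $r\ge1$, let $B_r(z)=z+[-r,r]^2$.

\begin{defn}
A vertex $z$ is {\bf $r$--blocked} if $z\in I$ and no open path inside
$B_r(z)$ joins $z$ to the right side of $B_r(z)$.
\end{defn}

\begin{lemma}\label{blocked}
For all $z$ and $r$, $\;P_p(z\text{ is $r$--blocked})\le 6re^{-\alpha r}$.
\end{lemma}

\begin{proof}
Take $z=0$. The upper, lower and left halves of $B_r(0)$ are rectangles
with sides $2r$ and $r$. If one of them has no open crossing the long way,
then by planar duality it has a closed dual crossing the short way,
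starting at one of $2r$ dual vertices. So by Fact \ref{decay}, outside an
event of probability at most $6re^{-\alpha r}$, there are open left--right
crossings $H^+$ and $H^-$ of the upper and lower halves, and an open
top--bottom crossing $V$ of the left half. Since $V$ meets $H^+$, all three
are joined inside the box to its right side.

Suppose also that $0\in I$, and follow an infinite open path from $0$ until
it first hits the boundary of the box. If it ends on the top, bottom or
left side, then it has crossed the corresponding half the short way, and so
has met $H^+$, $H^-$ or $V$. Otherwise it ends on the right side. In every
case $0$ is not $r$--blocked.
\end{proof}

\section{A bound on backward moves}\label{sec:back}

Give an open edge with endpoints $(x,y)$ and $(x',y')$ the weight
$w(e)=\beta^{\max(x,x')}$, and give closed edges weight $0$. Let $\pi(z)$
be the total weight of the edges at $z$, and put $b=\beta+3$. If $z=(x,y)$
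is not isolated, then
\begin{equation}\label{pi}
\beta^x\le\pi(z)\le b\beta^x ,
\end{equation}
and the walk leaves $z$ along $e$ with probability $w(e)/\pi(z)$. Thus it
is reversible: $\pi(z)P^z_\omega(Z_t=z')=\pi(z')P^{z'}_\omega(Z_t=z)$.
With (\ref{pi}) this gives, for all $t$, $z=(x,y)$ and $z'=(x',y')$,
\begin{equation}\label{rev}
P^z_\omega(Z_t=z')\le b\beta^{x'-x}.
\end{equation}
(If $z$ or $z'$ is isolated, (\ref{rev}) is trivial.)

\begin{lemma}\label{back}
For all $n\ge1$ and $m>0$,
\[
\PP(X_t\le X_s-m\text{ for some }0\le s<t\le n)\le bn^2(2n+1)^2\beta^{-m}.
\]
\end{lemma}

\begin{proof}
There are at most $n^2$ pairs $s<t$. Given $\omega$ and $Z_s$, there are at
most $(2n+1)^2$ possible values of $Z_t$. By (\ref{rev}), each one with
$X_t\le X_s-m$ has probability at most $b\beta^{-m}$.
\end{proof}

\section{An a priori lower bound}\label{sec:apriori}

\begin{lemma}\label{apriori}
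If $1<\beta<e^{\alpha/12}$, then
$\PP(0\in I,\ X_n\le\sqrt n\,)=O(n^{-3})$.
\end{lemma}

The proof rests on a deterministic estimate. Fix $\omega$ and a finite
nonempty set $\Lambda\subset I$. Let $K$ be the transition matrix of the
walk, restricted to $\Lambda\times\Lambda$. By reversibility, $K$ is
self-adjoint for the inner product
$\langle f,g\rangle=\sum_{z\in\Lambda}\pi(z)f(z)g(z)$. We write $\|\cdot\|$
for the associated norm and operator norm.

\begin{claim}\label{gap}
Let $M=2r+1$. If $\beta^r\ge4M$ and no vertex of $\Lambda$ is $r$--blocked,
then
\[
\|K\|\le1-\lambda,\qquad\text{where }\lambda=(4bM^4\beta^r)^{-1}.
\]
\end{claim}

\begin{proof}
Let $f$ be a real function on $\Lambda$, extended by zero to $\Z^2$. For
$e=\{u,v\}$ write $df(e)=|f(u)-f(v)|$. Put
\[
S=\sum_{z=(x,y)}\beta^xf(z)^2,\qquad
\cE=\sum_e w(e)\,df(e)^2=\|f\|^2-\langle f,Kf\rangle ,
\]
where the last identity comes from expanding the squares.

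For each $z=(x,y)\in\Lambda$, choose a self-avoiding open path $\gamma_z$
in $B_r(z)$ from $z$ to a vertex $z^+$ with first coordinate $x+r$. It has
fewer than $M^2$ edges, so by Cauchy--Schwarz,
\[
f(z)^2\le2f(z^+)^2+2M^2\sum_{e\in\gamma_z}df(e)^2 .
\]
Every edge of $\gamma_z$ has $w(e)\ge\beta^{x-r}$. Therefore
\[
\beta^xf(z)^2\le2\beta^{-r}\cdot\beta^{x+r}f(z^+)^2
+2M^2\beta^r\sum_{e\in\gamma_z}w(e)\,df(e)^2 .
\]
Sum over $z\in\Lambda$. A given vertex equals $z^+$ for at most $M$ choices
of $z$, and a given edge lies on $\gamma_z$ for at most $M^2$ choices of
$z$. Hence
\[
S\le 2M\beta^{-r}S+2M^4\beta^r\cE\le\tfrac12S+2M^4\beta^r\cE .
\]
So $S\le4M^4\beta^r\cE$, and (\ref{pi}) gives $\|f\|^2\le bS\le\cE/\lambda$.
In other words, $\langle f,Kf\rangle\le(1-\lambda)\|f\|^2$ for every $f$.
As $K$ has nonnegative entries,
\[
|\langle f,Kf\rangle|\le\langle|f|,K|f|\rangle\le(1-\lambda)\|f\|^2 ,
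\]
and the claim follows because $K$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
Take $\Lambda=I\cap[-n,n]^2$ and $r=\lceil6\alpha^{-1}\log n\rceil$, with
$n$ so large that $\beta^r\ge4M$. By Lemma \ref{blocked}, the probability
that $\Lambda$ contains an $r$--blocked vertex is at most
$(2n+1)^2\cdot6rn^{-6}=O(n^{-3})$.

Fix $\omega$ such that $0\in I$ and $\Lambda$ contains no such vertex. Let
$A$ be the set of $(x,y)\in\Lambda$ with $x\le\sqrt n$. The walk stays in
$\Lambda$ up to time $n$, so Claim \ref{gap} and (\ref{pi}) give
\begin{equation}\label{cs}
P^0_\omega(X_n\le\sqrt n\,)
=\frac{\langle{\bf 1}_{\{0\}},K^n{\bf 1}_A\rangle}{\pi(0)}
\le e^{-\lambda n}\sqrt{\frac{\pi(A)}{\pi(0)}}
\le\sqrt b\,(2n+1)\,\beta^{\sqrt n/2}\,e^{-\lambda n}.
\end{equation}
We have $\beta^r\le\beta n^{\delta}$, where
$\delta=6\alpha^{-1}\log\beta<\frac12$, and $M=O(\log n)$. Thus
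$\lambda n/\sqrt n\to\infty$, and the right side of (\ref{cs}) is at most
$e^{-\sqrt n}$ for large $n$.
\end{proof}

\section{Proof of Proposition \ref{positive}}\label{sec:positive}

Let $1<\beta<e^{\alpha/12}$. The next two lemmas verify the hypotheses of
Lemma \ref{criterion}, and so prove Proposition \ref{positive}.

\begin{lemma}\label{rho}
$\rho>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} and Borel--Cantelli, $X_n\to\infty$ a.s.\ on
$\{0\in I\}$. Considering the last visit to the line $\{x=0\}$, we find $t$
and $z=(0,y)$ with
\[
\PP(Z_t=z,\ X_u>0\text{ for all }u>t)>0 .
\]
By the Markov property in $\omega$ and the translation invariance of $P_p$,
this probability is at most $\PP(D=\infty)$. On $\{D=\infty\}$, only the
first step is taken from an endpoint of $e_0$. Opening $e_0$ multiplies the
probability of that step by at least $\frac12$. Hence
$\rho\ge\frac12\PP(D=\infty)>0$.
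\end{proof}

\begin{lemma}\label{tail}
$\PP(0\in I,\ R_1>n)=O(n^{-2})$.
\end{lemma}

\begin{proof}
Let $n\ge16$, $m=\lfloor n^{1/4}\rfloor$ and $G=\{D\ge T_m\}$. Note that
$\QQ(G)\ge\rho$. Consider the events
\begin{align*}
A_1&=\{X_t>\sqrt t\text{ for all }t\ge n\},\\
A_2&=\{X_t>X_s-m\text{ for all }0\le s<t\le n\},\\
A_3&=\{T_{m^2}<\infty,\text{ and }\theta_{T_{jm}}Z\in G
       \text{ for some }1\le j<m\}.
\end{align*}
On $A_1$ we have $X_t>m^2$ for all $t\ge n$, and in particular
$T_{m^2}\le n$.

Suppose all three events occur, and take $j$ as in $A_3$. Then $X_t>jm$ for
every $t>T_{jm}$. This holds up to time $T_{(j+1)m}$ by $A_3$, from then up
to time $n$ by $A_2$, and after time $n$ by $A_1$. So $T_{jm}$ is a
regeneration epoch, and $R_1\le n$. By Lemmas \ref{apriori}, \ref{back} and
\ref{trials}, in this order,
\begin{align*}
\PP(0\in I,\ R_1>n)
&\le\PP(\{0\in I\}\setminus A_1)+\PP(A_2^c)+\PP(A_1\setminus A_3)\\
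&\le\sum_{t\ge n}O(t^{-3})+O(n^4\beta^{-m})+(1-\rho)^{m-1}.
\end{align*}
Since $\beta>1$ and $\rho>0$, this is $O(n^{-2})$.
\end{proof}

\section{The zero speed regime}\label{sec:zero}

\begin{prop}\label{zero}
If $\beta>\beta_u:=4/\big(p(1-p)^2\big)$, then $X_n/n\to0$ a.s.\ under
$\PP$, and hence also under $\PP^*$.
\end{prop}

\begin{proof}
Let $\kappa=\log\beta_u/\log\beta\in(0,1)$. Given $n\ge2$, let $k$ be the
least integer with $\beta^k\ge2bn$. Put $m=k+1$ and $G=\{\min(D,T_m)>n\}$.

We bound $\QQ(G)$ from below by sending the walk into a straight dead end.
With $\QQ$--probability $p^k(1-p)^{2k+1}$, the segment from the origin to
$(k,0)$ is open and all other edges at $(1,0),\dots,(k,0)$ are closed. In
such a configuration, the first $k$ steps all go to the right with
probability at least $4^{-k}$. From $(k,0)$, by (\ref{rev}), the walk
visits the origin within $n$ steps with probability at most
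$nb\beta^{-k}\le\frac12$. If it does not, then $G$ occurs. As
$\beta_u^k=\beta^{\kappa k}\le(2b\beta n)^\kappa$, we get
\[
\QQ(G)\ge\tfrac12(1-p)\,\beta_u^{-k}\ge cn^{-\kappa}
\]
for some $c=c(p,\beta)>0$.

Let $N=\lceil n^\kappa\log^2n\rceil$. If $X_n\ge(N+1)m$, then
$T_{(N+1)m}\le n$, so $\theta_{T_{jm}}Z\notin G$ for $j=1,\dots,N$. By
Lemma \ref{trials},
\[
\PP\big(X_n\ge(N+1)m\big)\le(1-cn^{-\kappa})^N\le e^{-c\log^2n}.
\]
In the other direction, Lemma \ref{back} gives
$\PP(X_n\le-\sqrt n\,)=O(n^4\beta^{-\sqrt n})$. Both bounds are summable in
$n$, and $(N+1)m=O(n^\kappa\log^3n)=o(n)$. The Borel--Cantelli lemma
completes the proof.
\end{proof}

No $\beta$ can satisfy the conclusions of both Proposition \ref{positive}
and Proposition \ref{zero}, so $\beta_\ell\le\beta_u$. This proves Theorem
\ref{main}.

\end{document}
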